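# Implication and falsum suffice to make model checking hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the complexity of model checking for the implicational fragments of BPL, FPL, IPC and KC, and for the strictly implicational fragments of their modal companions, for every fixed number of variables. Mundhenk and Weiß proved P-completeness for the implicational fragment of BPL with one variable, and they expected this variable to be necessary. We show that it is not: the problem is P-complete for formulas built from implication and $\bot$ alone. The same holds for K4. For S4 and S4.2, two variables give P-completeness and one variable gives NC¹-completeness. For variable-free FPL, even with conjunction and disjunction, we lower the upper bound from LOGCFL to NL, which is optimal. Finally, each of the P-complete fragments has a PSPACE-complete validity problem, while validity for the other fragments is decidable in logarithmic space.

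## 1. Introduction

In Kripke's semantics for intuitionistic logic IPC, an implication is a statement about all successors of a state. It is the only connective that looks beyond the current state, and so it is what distinguishes model checking for IPC from the evaluation of Boolean formulas. We ask how many variables this connective needs, on its own, to make model checking as hard as possible.

Besides IPC we treat Jankov's logic KC and Visser's basic and formal logics BPL and FPL [23]. Their modal companions are S4, S4.2, K4 and provability logic PrL, respectively. Validity is PSPACE-complete for all eight logics. Hardness is known to survive the restriction to implication, or to strict implication; see [20, 7, 3] and the survey in [15, Section 1]. It also survives a bound on the number of variables when the other connectives are available. Two variables suffice for IPC and S4.2, one for FPL, PrL and S4, and none for BPL and K4 [16, 8, 22, 17]. It was noted in [15] that no PSPACE-hardness result was known under both restrictions at once, and we are not aware of a later one.

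The closest earlier work is the study of model checking by Mundhenk and Weiß [15]. They proved P-completeness for the implicational fragments of all eight logics, and they needed only one variable for BPL, FPL, K4 and PrL. For BPL they could remove the last variable at the price of using disjunction. They left open the variable-free implicational fragments of BPL and K4, and the implicational fragments of S4 and S4.2 with a bounded number of variables. For variable-free FPL they left a gap between NL and LOGCFL.

We settle these questions. Our main result is that model checking for the variable-free implicational fragment of BPL is P-complete, and that validity for this fragment is PSPACE-complete (Theorem 3.3). This strengthens both hardness theorems for BPL in [15], as well as Rybakov's theorem on variable-free BPL [16]. We then locate the exact threshold for each of the other logics. It is no variable for K4, one variable for FPL and PrL, and two variables for S4 and S4.2. For IPC and KC no fixed number suffices. Below the threshold, model checking is complete for NL or for NC¹. As a by-product we obtain PSPACE-hardness of S4.2 with one variable and all connectives, which was left open by Rybakov and Shcherbakov [17].

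From [15] we take graphs divided into layers, their pseudo-transitive closure, and formulas that measure the depth of a state. Marking states by attaching chains of different lengths goes back to [8, 16]. The new ingredient is an implicational formula that quantifies over exactly the reflexive maximal states refuting a given formula (Lemma 3.1). As in Glivenko's theorem, implication behaves classically at such states. This lets a formula inspect one layer of a model and ignore all other states, including the attached chains.

Section 2 fixes notation and provides the problems from which we reduce. Section 3 treats the intuitionistic logics, first hardness and then optimality. Section 4 treats the modal logics. Section 5 collects the completeness results in Theorem 5.1 and Figure 1.

## 2. Preliminaries

**Kripke models.** A *model* is a triple $\mathcal M=(U,R,\xi)$, where $U$ is a finite nonempty set of states, $R$ is a transitive relation on $U$, and $\xi$ maps variables to subsets of $U$. If $wRv$, then $w$ *sees* $v$, and $v$ is a *successor* of $w$. *Implicational formulas* are built from variables and $\bot$ with the connective $\to$. A variable $p$ holds in the states of $\xi(p)$, the constant $\bot$ holds nowhere, and

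$$w\models\varphi\to\psi\quad\text{iff}\quad\text{every successor of } w \text{ that satisfies }\varphi\text{ also satisfies }\psi .$$

This is intuitionistic implication. It is also the strict implication $\Box(\varphi\supset\psi)$ of modal logic, where $\supset$ is classical implication. We therefore use one language for both kinds of logic. Let $\top:=\bot\to\bot$.

A formula is *persistent* in $\mathcal M$ if its truth passes from every state to its successors. By transitivity, $\bot$ and all implications are persistent in every model.

The *depth* $d(w)\in\mathbb N\cup\{\infty\}$ is the supremum of the numbers of edges on paths starting in $w$, where repetitions are allowed. Put $\alpha_0:=\bot$ and $\alpha_{k+1}:=\top\to\alpha_k$. Then $w\models\alpha_k$ iff $d(w)<k$.

**Logics and fragments.** The models for each logic are given by a condition on $R$. For the intuitionistic logics, the variables must in addition be persistent.

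| intuitionistic | modal | condition on $R$ |
|---|---|---|
| BPL | K4 | none beyond transitivity |
| FPL | PrL | irreflexive |
| IPC | S4 | reflexive |
| KC | S4.2 | reflexive, and any two states have a common successor |

We write $L_k^{\to}$ for the implicational fragment of $L$ over $k$ fixed variables. We write $L_k$ for the fragment that also allows $\wedge$ and $\vee$ or, in the modal case, all modal formulas.

The *model checking problem* asks whether a given formula holds in a given state of a given model for $L$. Formulas are given as strings and relations as adjacency matrices. The *validity problem* asks whether a given formula holds in all states of all models for $L$. All eight logics have the finite model property, so this is the usual notion of validity.

**Complexity.** We use the inclusions $\mathsf{NC}^1\subseteq\mathsf L\subseteq\mathsf{NL}\subseteq\mathsf{LOGCFL}\subseteq\mathsf{AC}^1\subseteq\mathsf P$ and the closure of NL under complement. Hardness refers to logspace many-one reductions, except for NC¹, where it refers to AC⁰ reductions. For all eight logics, model checking is in P [11] and validity is in PSPACE (see [13] and [15, Section 1]).

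**Hard problems on layered graphs.** A *layered graph* $G=(V_0,\dots,V_N,E,T)$ consists of disjoint finite sets $V_k$ with union $V$, edges $E\subseteq\bigcup_{k<N}V_{k+1}\times V_k$, and a set $T\subseteq V_0$. It is *serial* if every node outside $V_0$ has a successor. Its *pseudo-transitive closure* [15] is

$$E^+:=E\cup\bigcup_{j\ge i+2}V_j\times V_i .$$

This relation is transitive, irreflexive and computable in logarithmic space. It agrees with $E$ between consecutive layers.

A *layered formula* has a rank, and a formula of rank $k$ is evaluated in the nodes of $V_k$.

- For each $k$ there are truth constants $\bot_k$ and $\top_k$ of rank $k$.
- The atom $p$ has rank $0$ and holds exactly in $T$.
- If $\varphi$ and $\psi$ have rank $k$, then $\varphi\Rightarrow\psi$ has rank $k+1$. It holds in $v$ iff every $E$-successor of $v$ that satisfies $\varphi$ also satisfies $\psi$.

A *signed formula* is a layered formula $\varphi$ or its classical negation ${\sim}\varphi$, where double negations cancel. For $\varphi$ of rank $k$ and signed $\sigma$, define

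$$\Box\varphi:=\top_k\Rightarrow\varphi,\qquad \Box{\sim}\varphi:=\varphi\Rightarrow\bot_k,\qquad \Diamond\sigma:={\sim}\Box{\sim}\sigma .$$

These operators have their usual meaning and raise the rank by one. Note that $\Box\sigma$ is always a layered formula, whatever the sign of $\sigma$.

**Lemma 2.1.** *It is P-hard to decide whether a given layered formula of rank $N$ holds in a given node of $V_N$ of a given serial layered graph.*

*Proof.* The accessibility problem for alternating slice graphs is P-complete [15, Lemma 2.4]. Number the slices backwards and let $T$ consist of the goal node. The problem then asks whether the start node of a serial layered graph satisfies $\Diamond\Box\Diamond\cdots\Box\Diamond p$. This is the negation of a layered formula, and P is closed under complement. ∎

The next lemma follows Ladner's idea of forcing a strategy tree [13]. The difficulty is that layered formulas offer neither variables nor Boolean connectives.

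**Lemma 2.2.** *From a closed quantified Boolean formula $\Phi$ in prenex 3-CNF one can compute in logarithmic space a layered formula $\chi$, of some rank $N$, with the following properties.*

1. *If $\Phi$ is false, then $\chi$ holds in all nodes of $V_N$ of every layered graph.*
2. *If $\Phi$ is true, then $\chi$ fails in some node of $V_N$ of some serial layered graph.*

*Proof.* Let $\Phi=Q_1x_1\cdots Q_nx_n\bigwedge_C C$, where every clause $C$ has three literals. We represent the literals by the following signed formulas of rank $n+1$:

$$\beta_{x_i}:=\Diamond\,\Box^{n-i}\Diamond\,\Box^{i-1}p,\qquad \beta_{\neg x_i}:={\sim}\beta_{x_i}.$$

**Claim 1.** *There is a serial layered graph $H$ that has, for every $A\subseteq\{1,\dots,n\}$, a node $e_A\in V_{n+1}$ such that $e_A\models\beta_{x_i}$ iff $i\in A$.*

*Proof of Claim.* Take two disjoint paths $y_n,\dots,y_0$ and $y'_n,\dots,y'_0$, where the index is the layer, and let $T=\{y_0\}$. For $1\le j\le n$ add a path $z_{j,n},\dots,z_{j,j}$, where the second index is the layer. Give $z_{j,j}$ the two successors $y_{j-1}$ and $y'_{j-1}$.

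Consider $\Box^{n-i}\Diamond\Box^{i-1}p$. It fails in $y'_n$. Starting from $z_{j,n}$, the only branching occurs in layer $j$, and exactly one branch ends in $T$. So the formula holds in $z_{j,n}$ iff the operator evaluated in layer $j$ is $\Diamond$, that is, iff $i=j$. Now give $e_A$ the successors $y'_n$ and $z_{j,n}$ for $j\in A$. ▪

For signed $\sigma,\tau$ of rank $k$, let

$$\sigma\sqcup\tau:=(\Box{\sim}\sigma)\Rightarrow(\Box\tau).$$

This formula has rank $k+2$ and says that every successor satisfies $\Diamond\sigma$ or $\Box\tau$. It has two properties.

(a) Suppose that $v$ and its successors all have successors. If $v\models\sigma\sqcup\tau$, then some node two steps from $v$ satisfies $\sigma$ or $\tau$.

(b) Suppose that $v$ has a unique successor, which has a unique successor $u$. Then $v\models\sigma\sqcup\tau$ iff $u$ satisfies $\sigma$ or $\tau$.

For a literal $\ell$ over $x_i$, let $\lambda_\ell:=\Box^{2(n-i)+4}\beta_\ell$. Let $\Gamma$ consist of the following signed formulas, all of rank $h:=3n+5$.

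- (G1) $\Box^j\Diamond\top_{h-j-1}$, for $0\le j<h$.
- (G2) $\Box^{2i-2}\Diamond\Diamond\lambda_{x_i}$ and $\Box^{2i-2}\Diamond\Diamond\lambda_{\neg x_i}$, whenever $Q_i=\forall$.
- (G3) $\Box^{2i-2}(\lambda_{x_i}\sqcup\lambda_{\neg x_i})$, whenever $Q_i=\exists$.
- (G4) $\Box^{2n}\big((\Box\Box\beta_{\ell_1})\sqcup(\beta_{\ell_2}\sqcup\beta_{\ell_3})\big)$, for every clause $\ell_1\vee\ell_2\vee\ell_3$.

**Claim 2.** *If some node of a layered graph satisfies $\Gamma$, then $\Phi$ is true. If $\Phi$ is true, then some node of a serial layered graph satisfies $\Gamma$.*

*Proof of Claim.* Let $v_0\models\Gamma$. By (G1), every node outside $V_0$ that is reachable from $v_0$ has a successor. We play the evaluation game for $\Phi$ as the existential player. In round $i$ we find a node $v_i$, two steps from $v_{i-1}$, that satisfies $\lambda_\ell$ for the literal $\ell$ made true in this round. If $Q_i=\forall$, then (G2) provides $v_i$ for either move of the opponent. If $Q_i=\exists$, then (G3) and (a) provide both our move and $v_i$.

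At the end, every node four steps from $v_n$ satisfies $\beta_\ell$ for all chosen literals $\ell$. By (G4) and (a), every clause contains a literal $\ell'$ such that one of these nodes satisfies $\beta_{\ell'}$. Then the complement of $\ell'$ was not chosen, so $\ell'$ was. Hence the strategy wins.

Conversely, take the tree of a winning strategy and replace each edge by a path with two edges. Connect each leaf by a new path with four edges to the node $e_A$ of $H$, where $A$ is the set of indices of the variables that are true at this leaf. The resulting graph is serial and its root lies in layer $h$. By Claim 1, the node reached by making $\ell$ true satisfies $\lambda_\ell$. Together with (b), this shows that the root satisfies $\Gamma$. ▪

It remains to form a conjunction. Let $\Gamma=\{\gamma_1,\dots,\gamma_r\}$, and define

$$\chi_1:=\top_h\Rightarrow\bot_h,\qquad \chi_{j+1}:=(\Box^j\gamma_j)\Rightarrow\chi_j,\qquad \chi:=\chi_{r+1}.$$

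Then $\chi$ has rank $N=h+r+1$. It fails in a node $u_{r+1}$ iff there is a path $u_{r+1},u_r,\dots,u_0$ with $u_j\models\Box^j\gamma_j$ for $1\le j\le r$. The end $u_0$ of such a path satisfies $\Gamma$, which gives (1). For (2), attach a new path with $r+1$ edges that ends in the node from Claim 2. The formula $\chi$ can be written down using a constant number of counters. ∎

Deciding the truth of such formulas $\Phi$ is PSPACE-complete [21].

## 3. Bounds for intuitionistic logics

### 3.1. Hard fragments

Let $\pi$ be persistent in a model $\mathcal M$. A state $z$ is *$\pi$-maximal* if it refutes $\pi$ and every successor of $z$ that refutes $\pi$ sees $z$. Let $Z(\pi)$ be the set of $\pi$-maximal states that see themselves. Define

$$B_\pi(\varphi,\psi):=(\theta\to\pi)\to\big((\pi\to\pi)\to\pi\big),\qquad\text{where}\quad\theta:=\varphi\to\big((\psi\to\pi)\to\pi\big).$$

Each of $\varphi$ and $\psi$ occurs only once in this formula.

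**Lemma 3.1.** *Let $\pi,\varphi,\psi$ be persistent in $\mathcal M$. A state $w$ satisfies $B_\pi(\varphi,\psi)$ iff every state in $Z(\pi)$ that is seen by $w$ and satisfies $\varphi$ also satisfies $\psi$.*

*Proof.* By persistence, a state that satisfies $\pi$ satisfies every formula $\eta\to\pi$. We first evaluate $\theta$ in a $\pi$-maximal state $z$.

Suppose that $z$ is irreflexive. A successor refuting $\pi$ would see $z$, and this would give $zRz$. So all successors of $z$ satisfy $\pi$, hence also $(\psi\to\pi)\to\pi$. Therefore $z\models\theta$.

Suppose that $z\in Z(\pi)$. Every successor of $z$ either satisfies $\pi$ or sees $z$. In the second case it agrees with $z$ on all persistent formulas. Moreover, $z$ is its own successor. Consequently, if $\eta$ and $\eta'$ are persistent and $\eta'$ holds wherever $\pi$ does, then

$$z\models\eta\to\eta'\quad\text{iff}\quad z\not\models\eta\ \text{ or }\ z\models\eta'.$$

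Since $z\not\models\pi$, three applications show that $z$ refutes $\theta$ iff $z\models\varphi$ and $z\not\models\psi$.

Now $w$ refutes $B_\pi(\varphi,\psi)$ iff $w$ sees a state $u$ with the following two properties.

1. Some successor of $u$ refutes $\pi$.
2. Every successor of $u$ that refutes $\pi$ also refutes $\theta$.

Let $u$ be such a state. By (1), finiteness and transitivity, $u$ sees a $\pi$-maximal state $z$. By (2), $z$ refutes $\theta$. So $z$ is reflexive, satisfies $\varphi$ and refutes $\psi$. It is seen by $w$.

Conversely, let $w$ see a state $z\in Z(\pi)$ with $z\models\varphi$ and $z\not\models\psi$. Then $u:=z$ satisfies (1). It also satisfies (2), because its successors that refute $\pi$ agree with it on $\theta$. ∎

A *scale* consists of formulas $\mu,\pi_0,\pi_1,\dots$ that are persistent in all models, where $\pi_k$ is computable from $1^k$ in logarithmic space. For a scale, a model $\mathcal M$ and a number $N$, we define a layered graph $G(\mathcal M)$ as follows.

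- Its layers are disjoint copies of $Z(\pi_0),\dots,Z(\pi_N)$.
- Its edges between consecutive layers are given by $R$.
- Its set $T$ consists of the states in $Z(\pi_0)$ that satisfy $\mu$.

**Lemma 3.2.** *Let $F$ be a fragment of a logic $L$ that is closed under $\to$ and contains a scale. Suppose that from every serial layered graph $G$ one can compute in logarithmic space a model $\mathcal M_G$ for $L$ with $G(\mathcal M_G)=G$. Then model checking for $F$ is P-hard and validity for $F$ is PSPACE-hard.*

*Proof.* Translate layered formulas into $F$ by

$$p^*:=\mu,\qquad \bot_k^*:=\pi_k,\qquad \top_k^*:=\pi_k\to\pi_k,\qquad(\varphi\Rightarrow\psi)^*:=B_{\pi_k}(\varphi^*,\psi^*),$$

where $k$ is the rank of $\varphi$ and $\psi$ in the last clause. No argument is duplicated, so the translation is computable in logarithmic space. All translated formulas are persistent. For every model $\mathcal M$, every $\varphi$ of rank $k\le N$ and every $z\in Z(\pi_k)$ we have

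$$\mathcal M,z\models\varphi^*\quad\text{iff}\quad \varphi\text{ holds in the copy of } z\text{ in layer }k\text{ of }G(\mathcal M).\tag{$*$}$$

This is immediate for $p$, $\bot_k$ and $\top_k$, and the induction step is Lemma 3.1. Hence $(G,s,\varphi)\mapsto(\mathcal M_G,s,\varphi^*)$ reduces the problem of Lemma 2.1 to model checking for $F$.

For validity, map $\Phi$ to $B_{\pi_N}(\top_N^*,\chi^*)$, with $\chi$ and $N$ as in Lemma 2.2. The states of $Z(\pi_N)$ see themselves. So, by Lemma 3.1 and $(*)$, this formula holds throughout $\mathcal M$ iff $\chi$ holds throughout layer $N$ of $G(\mathcal M)$. If $\Phi$ is false, the formula therefore holds in all models. If $\Phi$ is true, it is refuted in $\mathcal M_G$ for the graph $G$ from Lemma 2.2(2). Since PSPACE is closed under complement, the lemma follows. ∎

**Theorem 3.3.** *For $\mathrm{BPL}_0^{\to}$, model checking is P-hard and validity is PSPACE-hard.*

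*Proof.* We apply Lemma 3.2 with the variable-free scale

$$\pi_k:=\alpha_{k+1}\to\alpha_k,\qquad\mu:=\pi_0\to\alpha_1 .$$

A state refutes $\pi_k$ iff it sees a state of depth exactly $k$.

Let $G=(V_0,\dots,V_N,E,T)$ be a layered graph. The model $\mathcal M_G$ has the states $V\cup\{c_0,\dots,c_N,g\}$, and all variables are false everywhere. Its relation consists of

- the pairs in $E^+$,
- a loop at every node of $V$ and at $g$,
- the pairs $(c_j,c_i)$ for $i<j$,
- the pairs $(v,c_i)$ for $v\in V_j$ and $i\le j$, and
- the pairs $(v,g)$ for $v\in V\setminus T$.

This relation is transitive. Indeed, suppose that $v\in V$ sees a different node $u\in V$. Then $v$ lies in a layer of larger index, so it sees $g$ and every $c_i$ seen by $u$. The remaining cases are immediate. The model is computable in logarithmic space.

**Claim 3.** *$G(\mathcal M_G)=G$.*

*Proof of Claim.* The state $c_i$ has depth $i$, and all other states have infinite depth. So $\pi_k$ is refuted exactly by the states $c_j$ with $j>k$ and by the nodes of $V_j$ with $j\ge k$. We check which of these belong to $Z(\pi_k)$.

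The states $c_j$ are irreflexive. A node of $V_j$ with $j>k$ sees $c_{k+1}$, which refutes $\pi_k$ and does not see that node. A node of $V_k$ is reflexive and sees no other state that refutes $\pi_k$. Hence $Z(\pi_k)=V_k$. Between consecutive layers the relation agrees with $E$.

Finally, let $v\in V_0$. Its successors are $v$, $c_0$ and, exactly if $v\notin T$, the state $g$. Here $v$ refutes $\pi_0$, and $c_0$ satisfies $\alpha_1$. The state $g$ satisfies $\pi_0$ and refutes $\alpha_1$. So $v\models\mu$ iff $v\in T$. ▪

The theorem now follows from Lemma 3.2. ∎

Models for FPL have no reflexive states, so Lemma 3.1 is of no use there. Model checking for $\mathrm{FPL}_1^{\to}$ is P-hard by [15, Theorem 3.3]. Combining the depth formulas from that proof with Lemma 2.2 gives the corresponding result for validity.

**Theorem 3.4.** *Validity for $\mathrm{FPL}_1^{\to}$ is PSPACE-hard.*

*Proof.* Obtain $\varphi^\circ$ from a layered formula $\varphi$ by replacing $\bot_k$ with $\alpha_k$, $\top_k$ with $\top$, and $\Rightarrow$ with $\to$. For an arbitrary model $\mathcal M$, let $G^\circ(\mathcal M)$ be the layered graph whose layer $k\le N$ consists of the states of depth $k$. Its edges are given by $R$, and $T=V_0\cap\xi(p)$.

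**Claim 4.** *Let $\varphi$ have rank $k\le N$. Then $\varphi^\circ$ holds in all states of depth less than $k$. In states of depth $k$ it agrees with $\varphi$ evaluated in $G^\circ(\mathcal M)$.*

*Proof of Claim.* This is clear for $p$, $\bot_k$ and $\top_k$. Let $\varphi,\psi$ have rank $k$, and let $d(w)\le k+1$. All successors of $w$ have depth at most $k$, and those of smaller depth satisfy $\psi^\circ$ by induction. So only successors of depth $k$ matter for $\varphi^\circ\to\psi^\circ$. There are none if $d(w)\le k$. Otherwise the induction hypothesis applies to them. ▪

Map $\Phi$ to $\alpha_{N+1}\to\chi^\circ$. If $\Phi$ is false, then by Claim 4 and Lemma 2.2(1) every state of depth at most $N$ satisfies $\chi^\circ$. So the formula holds in all models.

If $\Phi$ is true, take $G$ from Lemma 2.2(2). Form a model from $(V,E^+)$ by adding a root that sees all of $V$, and put $\xi(p)=T$. This is a model for FPL, since the nodes of $T$ have no successors. By seriality the nodes of $V_k$ have depth $k$, and the root has depth $N+1$. So $G^\circ(\mathcal M)=G$, and the root refutes the formula. ∎

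### 3.2. Below the thresholds

For variable-free FPL, the LOGCFL bound in [15] comes from computing a numerical index of the formula with a stack. We show that the stack is unnecessary.

Let $D$ be the real interval $[0,\infty]$. Define $a\triangleright b:=b$ if $a\ge b$, and $a\triangleright b:=\infty$ otherwise.

**Lemma 3.5.** *The value of an expression of size $n$ over $\min$, $\max$ and $\triangleright$, whose leaves are labelled with numbers from $\{0,\dots,n\}$, can be computed in space $O(\log n)$.*

*Proof.* We balance the expression in the manner of Spira and Brent [19, 4], representing contexts by unary functions as in [12]. Storing a number at each level of the resulting recursion would take space $O(\log^2 n)$, so we store only the outcomes of comparisons. Reducing comparisons of formulas to comparisons of their parts is familiar from calculi for Gödel logic [1].

Call $f\colon D\to D$ *simple* if $D$ is the union of three possibly empty intervals $I_f<J_f<K_f$ such that

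- $f$ is constant on $I_f$, the identity on $J_f$, and constant on $K_f$, and
- $f$ is non-decreasing if $J_f\ne\emptyset$.

A *description* of $f$ lists the two constants and the two cuts $I_f$ and $I_f\cup J_f$. A cut has the form $\{x:x<c\}$ or $\{x:x\le c\}$, so it is given by a number and a bit. The identity and the functions $\min(x,c)$, $\max(x,c)$, $c\triangleright x$ and $x\triangleright c$ are simple. They have descriptions that use only $c$, $0$ and $\infty$.

**Claim 5.** *If $f$ and $g$ are simple, then so is $g\circ f$. It has a description that uses only $0$, $\infty$ and numbers from given descriptions of $f$ and $g$.*

*Proof of Claim.* If $J_f=\emptyset$, then $g\circ f$ is constant on $I_f$ and on $K_f$, and the claim is clear.

Otherwise $f$ is non-decreasing, so the preimages of $I_g,J_g,K_g$ under $f$ are intervals $X<Y<W$. If $Y$ meets $I_f$, then $I_f\subseteq Y$, and hence $X=\emptyset$. In either case $g\circ f$ is constant on $X\cup(Y\cap I_f)$. Symmetrically, it is constant on $(Y\cap K_f)\cup W$. It is the identity on the remaining interval $Y\cap J_f$. If this interval is nonempty, then $J_g\neq\emptyset$, so $g\circ f$ is non-decreasing. Thus $g\circ f$ is simple.

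Its constants can be taken from those of $f$ and $g$. The four cuts of $f$ and $g$ divide $D$ into intervals on each of which $f$ is constant or the identity. Each of these intervals therefore lies inside one of the three new ones. So each new cut is an old cut, or is $\emptyset$ or $D$. ▪

A *piece* of the expression is either a subtree $S_u$ with root $u$, or a context $C_{u,w}$, obtained from $S_u$ by replacing $S_w$ with a hole. Its size is its number of nodes, not counting the hole. Single leaves and empty contexts are *trivial*. A nontrivial piece of size $s$ is split into three *parts* as follows.

- For $S_u$, let $v$ be the lowest node with $|S_v|>s/2$. The parts are $C_{u,v}$ and the subtrees at the two children of $v$. All have size at most $s/2$.
- For $C_{u,w}$, let $v$ be the lowest node on the path from $u$ to $w$ with $|C_{v,w}|>s/2$. Let $v'$ be its child on this path and $v''$ its other child. The parts are $C_{u,v}$ and $C_{v',w}$, both of size at most $s/2$, and $S_{v''}$.

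The parts of a trivial piece are three copies of itself. Two rounds of splitting halve the size of every piece that remains nontrivial, so all pieces are trivial after some $m=O(\log n)$ rounds. A piece of round $i$ has an *address* in $\{1,2,3\}^i$. Given the address, the piece is found in logarithmic space by carrying out the splits one after another.

Every piece gets a *record*. For a subtree this is its value. For a context it is a description of the function that the context computes, which is simple by Claim 5. We pad all records to a common format of two bits and six numbers, including $0$ and $\infty$. The *type* of a tuple of records consists of all their bits and the outcomes of all comparisons between their numbers.

**Claim 6.** *Records can be chosen so that every number in the record of a piece is copied from the record of one of its parts. The positions copied and the new bits depend only on the type of the three parts and on the kind of split, that is, the kind of piece, the operation at $v$, and the side of $v'$.*

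*Proof of Claim.* A trivial piece copies its record. For a subtree we apply one operation and then a simple function. Each step selects an available number on the basis of comparisons.

The function of a context is a composition of three simple functions. By Claim 5, some choice of positions and bits describes it. Take the lexicographically first such choice. Two triples of records of the same type are related by an order automorphism of $D$, and such automorphisms commute with $\min$, $\max$ and $\triangleright$. So the first choice is the same for both triples. ▪

There are finitely many types, so Claim 6 provides a fixed finite table. For two addresses of the same length, we compute the type of the corresponding pair of records recursively. In round $m$ the pieces are trivial and the type is computed directly. In an earlier round we recursively compute the types of all pairs among the six parts. These determine the type of the six records together, and the table then gives the answer.

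The recursion has depth $m$. At each level we store only which pair of parts is being processed and the answers obtained so far. This takes $O(1)$ bits per level. The two current addresses are recomputed from these choices whenever they are needed. The total space is therefore $O(\log n)$.

Finally, using this procedure and the table, we follow the value of the whole expression down to the trivial piece from which it was copied. ∎

**Theorem 3.6.** *For $\mathrm{FPL}_0$ and for $\mathrm{FPL}_0^{\to}$, model checking is NL-complete and validity is in L.*

*Proof.* Visser [23, Fact 4.4] assigns to every variable-free formula an index $i(\varphi)\in\mathbb N\cup\{\infty\}$ such that, in models for FPL, $w\models\varphi$ iff $d(w)<i(\varphi)$; see also [15, proof of Theorem 3.7]. The index of $\bot$ is $0$. Conjunction and disjunction give the minimum and the maximum, and

$$i(\varphi\to\psi)=\begin{cases}\infty&\text{if } i(\varphi)\le i(\psi),\\ i(\psi)+1&\text{otherwise.}\end{cases}$$

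For a node $v$ of the formula tree, let $o(v)$ be the number of implications that contain $v$ in their right argument. Put $i'(v):=i(v)+o(v)$. Then $i'=o$ at the leaves and $i'=i$ at the root. Conjunction and disjunction still give the minimum and the maximum.

Consider an implication $v$ whose arguments have the indices $a$ and $b$. Their new values are $a'=a+o(v)$ and $b'=b+o(v)+1$. If $b$ is finite, then $a>b$ iff $a'\ge b'$, and hence $i'(v)=a'\triangleright b'$. If $b=\infty$, both sides of this equation are $\infty$. The numbers $o(v)$ are computable in logarithmic space, and so by Lemma 3.5 is $i(\varphi)$.

A formula is valid iff its index is $\infty$, so validity is in L. A formula of finite index $i$ fails in $w$ iff some path with $i$ edges starts in $w$. This condition is in NL, and therefore model checking is in NL.

NL-hardness is [15, Lemma 3.8]. It can be seen directly as follows. Deciding whether $s\in V_N$ reaches $V_0$ in a layered graph is NL-complete. A path with $N$ edges in $(V,E^+)$ cannot skip a layer. So $s$ reaches $V_0$ in $G$ iff $s$ refutes $\alpha_N$ in $(V,E^+)$. ∎

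The next lemma is the argument used for one-variable superintuitionistic logics in [14], and we claim no originality for it.

**Lemma 3.7.** *Let $L$ be IPC, KC, S4 or S4.2. Suppose that $L_k^{\to}$ has finitely many formulas up to equivalence in models for $L$. Then model checking for $L_k^{\to}$ is NC¹-complete, and validity is in NC¹.*

*Proof.* Equivalence is a congruence, so the class of a formula is its value in a fixed finite algebra. The formulas with a given value form a parenthesis context-free language, and all such languages are in NC¹ [5]. Validity depends only on the class.

Fix a representative of each class. Its truth in a state is expressed by a fixed first-order formula over the model, and so is the property of being a model for $L$. Both can be tested in AC⁰. This gives the upper bound for model checking.

In a model with a single reflexive state, $\to$ is classical implication. Evaluating Boolean formulas over $\{\to,\bot\}$ is NC¹-hard [5, 18]. ∎

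The hypothesis holds for IPC, and hence for KC, for every $k$ by Diego's theorem [9, 10].

**Corollary 3.8.** *For every $k$, model checking for $\mathrm{IPC}_k^{\to}$ and $\mathrm{KC}_k^{\to}$ is NC¹-complete, and validity is in NC¹.* ∎

## 4. Bounds for modal logics

**Theorem 4.1.** *For $\mathrm{K4}_0^{\to}$ and $\mathrm{PrL}_1^{\to}$, model checking is P-hard and validity is PSPACE-hard. For $\mathrm{PrL}_0^{\to}$, model checking is NL-complete and validity is in L.*

*Proof.* Variable-free formulas do not depend on the valuation, so Theorems 3.3 and 3.6 apply to $\mathrm{K4}_0^{\to}$ and $\mathrm{PrL}_0^{\to}$. Model checking for $\mathrm{PrL}_1^{\to}$ is P-hard by [15, Theorem 4.1]. In the proof of Theorem 3.4, a false $\Phi$ yields a formula that holds in all models, and a true $\Phi$ yields one that is refuted in an irreflexive model. So the same reduction works for $\mathrm{PrL}_1^{\to}$. ∎

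In reflexive models all states have infinite depth. However, modal variables need not be persistent, so we can count how often they alternate. Kowalski and Slaney [24] showed that two variables yield infinitely many inequivalent strictly implicational formulas in S4. We show that they also yield maximal complexity.

**Theorem 4.2.** *For $\mathrm{S4}_2^{\to}$ and $\mathrm{S4.2}_2^{\to}$, model checking is P-hard and validity is PSPACE-hard. This holds even for formulas without $\bot$.*

*Proof.* We use the variables $q_0,q_1$ and the scale

$$\pi_0:=q_0\to q_1,\qquad \pi_{k+1}:=q_{(k+1)\bmod 2}\to\pi_k,\qquad \mu:=q_1\to q_0 .$$

Let $G$ be a serial layered graph. The model $\mathcal M_G$ has the states $V\cup\{g,\mathit{top}\}$. Its relation is the reflexive closure of

$$E^+\ \cup\ \big((V\setminus T)\times\{g\}\big)\ \cup\ \big((V\cup\{g\})\times\{\mathit{top}\}\big).$$

This is a partial order with a greatest element. The nodes of $V_j$ satisfy only the variable $q_{j\bmod 2}$. The state $g$ satisfies only $q_1$, and $\mathit{top}$ satisfies both variables. By seriality and reflexivity, every node of $V_j$ sees a node of $V_k$ for each $k\le j$.

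**Claim 7.** *For $k\le N$, the formula $\pi_k$ is refuted exactly by the nodes of $\bigcup_{j\ge k}V_j$.*

*Proof of Claim.* The states that satisfy $q_0$ and refute $q_1$ are the nodes of the even layers. The states that see one of them are exactly the nodes of $V$. This proves the case $k=0$.

By induction, the states that satisfy $q_{(k+1)\bmod 2}$ and refute $\pi_k$ are the nodes of $V_{k+1},V_{k+3},\dots$. The states that see one of them are exactly the nodes of $\bigcup_{j\ge k+1}V_j$. ▪

It follows that $Z(\pi_k)=V_k$. The only possible successor of a node $v\in V_0$ that satisfies $q_1$ and refutes $q_0$ is $g$. So $v\models\mu$ iff $v\in T$. Hence $G(\mathcal M_G)=G$, and Lemma 3.2 applies to the fragment without $\bot$. ∎

If all modal connectives are available, one variable suffices. For model checking this is [15, Theorem 4.2], whose proof marks a node by a cluster of two states. The same device gives the result for validity.

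**Corollary 4.3.** *Validity for $\mathrm{S4.2}_1$ is PSPACE-hard.*

*Proof.* Let $q$ be the variable. Given a serial layered graph $G$, take the states $V\cup\{g,t_0,t_1,\mathit{top}\}$. The relation is reflexive and contains $E^+$. In addition, all nodes of $V$ see $g$, the nodes of $V\setminus T$ see $t_0$ and $t_1$, these two states see each other, and all states see $\mathit{top}$. This is a model for S4.2 when we let $q$ hold in the even layers, in $t_0$ and in $\mathit{top}$.

With classical $\neg$ and $\wedge$, the formula $\gamma:=\neg q\wedge\Box(q\supset\Box q)$ holds only in $g$. So $\rho:=\Box\neg\gamma$ is refuted exactly in $V\cup\{g\}$. Put $q_0:=q$ and $q_1:=\neg q$, and use the scale

$$\pi_0:=q_0\to\rho,\qquad\pi_{k+1}:=q_{(k+1)\bmod 2}\to\pi_k,\qquad\mu:=\rho\to q .$$

Then $\pi_0$ is refuted exactly in $V$, and the induction step of Claim 7 is unchanged. Thus $Z(\pi_k)=V_k$. The only state that satisfies $\rho$ and refutes $q$ is $t_1$, so $\mu$ defines $T$ on $V_0$. Now apply Lemma 3.2. ∎

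For strict implication alone, the two variables of Theorem 4.2 are needed. Byrd [6] showed that S4 has nine inequivalent strictly implicational formulas in one variable without $\bot$. To include $\bot$, we use the following generalisation of Diego's theorem.

An *implicative semilattice* is a meet-semilattice with a greatest element and an operation $\to$ such that $a\le b\to c$ iff $a\wedge b\le c$. A *nucleus* on it is a map $j$ with $a\le ja$, $jja=ja$ and $j(a\wedge b)=ja\wedge jb$. By [2], implicative semilattices with a nucleus form a locally finite variety. In particular, there are only finitely many terms in two variables, up to equality in all such algebras.

**Theorem 4.4.** *For $k\le1$, model checking for $\mathrm{S4}_k^{\to}$ and $\mathrm{S4.2}_k^{\to}$ is NC¹-complete, and validity is in NC¹.*

*Proof.* By Lemma 3.7, it suffices to show that there are finitely many implicational formulas in $p$, up to equivalence in reflexive models.

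In such a model, the sets of states that are closed under successors form an implicative semilattice, in which $\to$ has its Kripke meaning. Define

$$jX:=\{w:\text{every successor of } w\text{ that satisfies } p\text{ lies in }X\}.$$

This map preserves intersections, and $X\subseteq jX$. Moreover, $jjX\subseteq jX$ by reflexivity. So $j$ is a nucleus.

Interpret $x$ as the set of states all of whose successors satisfy $p$, and $y$ as $\emptyset$. To every formula $\varphi\ne p$ we assign a term $t_\varphi(x,y)$, independently of the model. For $\varphi,\psi\neq p$, let

$$t_\bot=y,\qquad t_{p\to p}=y\to y,\qquad t_{p\to\psi}=j\,t_\psi,\qquad t_{\varphi\to p}=t_\varphi\to x,\qquad t_{\varphi\to\psi}=t_\varphi\to t_\psi .$$

By induction, $t_\varphi$ denotes the set of states that satisfy $\varphi$. Only the case $\varphi\to p$ needs an argument. Suppose that $w\models\varphi\to p$, and let $u$ be a successor of $w$ that satisfies $\varphi$. All successors of $u$ are successors of $w$, and they satisfy $\varphi$ by persistence. So they satisfy $p$, which means that $u\in x$. The converse holds because, by reflexivity, all states in $x$ satisfy $p$.

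Finiteness now follows from [2]. ∎

## 5. Conclusion

Together with the general upper bounds from Section 2, these results classify all implicational fragments with a fixed number of variables.

**Theorem 5.1.** *Let $L$ be one of the eight logics and let $k\ge0$. Define the threshold of $L$ to be $0$ for BPL and K4, $1$ for FPL and PrL, $2$ for S4 and S4.2, and $\infty$ for IPC and KC.*

1. *If $k$ is at least the threshold, then model checking for $L_k^{\to}$ is P-complete and validity is PSPACE-complete.*
2. *If $k$ is below the threshold, then validity for $L_k^{\to}$ is in L. Model checking is NL-complete for FPL and PrL, and NC¹-complete for the other logics.*

*Proof.* Part (1) follows from Theorems 3.3, 3.4, 4.1 and 4.2, together with [15, Theorem 3.3] for model checking in FPL. Part (2) follows from Theorems 3.6, 4.1 and 4.4 and Corollary 3.8. ∎

| | $k=0$ | $k=1$ | fixed $k\ge2$ |
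|---|---|---|---|
| BPL, K4 | **P** | P | P |
| FPL, PrL | **NL** | P | P |
| S4, S4.2 | NC¹ | **NC¹** | **P** |
| IPC, KC | NC¹ | NC¹ | **NC¹** |

*Figure 1. The classes for which model checking of $L_k^{\to}$ is complete. Bold entries were not determined in [15]. Validity is PSPACE-complete for every entry P, and in L for all other entries.*

The thresholds for P-hardness are optimal unless $\mathsf{NL}=\mathsf P$. The thresholds for PSPACE-hardness are optimal unconditionally, since $\mathsf L\ne\mathsf{PSPACE}$.

Theorem 3.6 also closes the only gap in the table of [15] for intuitionistic logics with all connectives. In the modal table one gap remains: model checking for $\mathrm{PrL}_0$ with all connectives is NL-hard and in AC¹ [15]. Our algorithm does not cover this case. A box may be applied to a Boolean combination of arbitrarily many subformulas, and the resulting contexts need not compute simple functions.
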